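\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Tail}{\mathcal{T}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Poi}[1]{\PP^{\mathrm{poi}}_{#1}}
\newcommand{\Gb}[1]{\PP^{\mathrm{gb}}_{#1}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{The phases of an attractive Gibbs ball model\\ are totally ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the stationary Gibbs states of attractive Gibbs point processes of balls, at every activity and in every dimension.
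The ergodic states form a chain for stochastic domination.
Each of them is determined by its density, is tail trivial and has all the Euclidean symmetries of the interaction.
In particular, these models never crystallise.
For Lipschitz interactions of finite range in the plane, the description covers all Gibbs states.
The results apply to the area-interaction model, the Widom--Rowlinson model and the continuum random cluster model with $q=2$, for radii with a finite $d$-th moment.
The proof rests on a joint dependent thinning of one Poisson point process to two Gibbs point processes.
An entropy inequality shows that this coupling has asymptotically the least possible number of disagreements, whether or not they percolate.
\end{abstract}

\noindent
Keywords: attractive Gibbs point process, Widom--Rowlinson model, continuum random cluster model, dependent thinning, disagreement coupling, stochastic domination, phase coexistence, symmetry breaking

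\tableofcontents

\section{Introduction}

A basic problem about a Gibbs point process is to describe the set of its Gibbs states.
At low activity there should be only one.
Hofer-Temmel and Houdebert~\cite{HH} proved this for a wide class of ball models by extending the disagreement percolation of van den Berg and Maes~\cite{BM}.
Larger uniqueness regions are now known for repulsive pair potentials~\cite{MP,GJMPPS}.
At large activity several states may coexist, as they do in the Widom--Rowlinson model~\cite{WR,Ruelle,CCK}, and contour expansions then identify the pure phases~\cite{BKL,MSS}.
None of these methods describes coexisting phases at intermediate activities.

Many of the standard ball models are attractive, or can be rewritten so that they are.
For an attractive model of finite range there are a largest and a smallest Gibbs state.
They coincide for all but countably many values of the activity; see~\cite{DHsharp} for the area-interaction model.
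This leaves open what lies between them at the exceptional activities, which are the points of phase transition.
For the Ising model, every stationary state is a mixture of the two extreme ones~\cite{Bodineau,Raoufi}, and in the plane so is every state~\cite{Aizenman,Higuchi}.
Those proofs use special features of the Ising model.
Their conclusion is false for general attractive systems, since the Blume--Capel model has three coexisting phases at suitable parameters.

This paper identifies what remains true in general.
We prove that any two ergodic Gibbs states of an irreducible attractive ball model are stochastically ordered.
Hence a phase is labelled by one real number, its density.
Every phase is extremal among all Gibbs states, and it is isotropic if the interaction is.
Periodic Gibbs states are stationary, and no quasi-periodic or glassy positional order can hide inside a stationary state.
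There is no restriction on the activity or the dimension.
The interaction may involve arbitrarily many balls, and the radii may be unbounded.
In the plane, under a Lipschitz and finite range assumption, every Gibbs state is a mixture of these ordered phases.

As in~\cite{HH}, we thin one Poisson point process to two Gibbs point processes with different boundary conditions.
Instead of exploring space in a fixed order, we examine the Poisson points at independent uniform times.
The union of the two thinnings then has the law of a Gibbs point process, up to a relative entropy of smaller order than the volume.
In particular, its points arrive at an asymptotically constant rate, and so do the disagreements.
At time zero this rate is the difference between the intensities of the two states.
Consequently, where the first state has the smaller intensity, it has almost no points which the second one lacks.
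On the other hand, attraction makes a surplus point of the first state produce further surplus points nearby.
So the difference of the intensities cannot change sign.

The closest earlier results concern random surfaces on a lattice.
Sheffield~\cite{Sheffield} compares gradient phases of convex pair potentials by swapping clusters of disagreement between two independent samples, and Lammers and Tassy~\cite{LT} prove strict convexity of the surface tension for general monotone potentials.
A deterministic ancestor is the ordering of minimisers in Aubry--Mather theory~\cite{Bangert}.
Swapping clusters needs a pair interaction, and we do not use it.
Taking the maximum and the minimum of two processes driven by one Poisson noise comes from the proof of a discrete Pr\'ekopa--Leindler inequality by Klartag and Lehec~\cite{KL}.
Entropy inequalities for the union and the intersection, in the spirit of our Lemma~\ref{lem_entropy}, appear in~\cite{GRST}.
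The stationarity of planar states is a Mermin--Wagner statement of the kind proved in~\cite{FP,Richthammer}.
What is new here is the use of the arrival times, which turns the entropy inequality into an exact count of the disagreements and then into a strong maximum principle.

We do not determine the number of phases.
In particular, we do not settle the conjecture, discussed in~\cite{DHsharp}, that the Widom--Rowlinson model has several phases exactly on a half-line of equal activities.

Section~\ref{sec_prelim} contains the notation and the assumptions.
Section~\ref{sec_results} states the theorems and applies them to three models.
The coupling is constructed and analysed in Section~\ref{sec_coupling}.
Section~\ref{sec_phases} derives the structure of the Gibbs states from it.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Space}

A point $X=(x,r)$ of $S:=\RR^d\times\RR_+$ stands for the closed ball $B(X)$ with centre $x$ and radius $r$.
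Fix a probability measure $Q$ on $\RR_+$ and let $m:=\Leb\otimes Q$, where $\Leb$ is the Lebesgue measure.
We write $|\Lambda|$ for $\Leb(\Lambda)$, $U(x,R)$ for the open ball of radius $R$ around $x$, and $v_R$ for the volume of this ball.

A \emph{configuration} $\omega$ is a subset of $S$ with finitely many centres in each bounded set.
Its cardinality is $|\omega|$, the union of its balls is $B(\omega)$, and $\omega_\Lambda:=\omega\cap(\Lambda\times\RR_+)$.
We omit the braces around singletons.
Translation by $x$ is denoted by $\theta_x$.
A function is \emph{local} if it depends only on $\omega_\Lambda$ for some bounded $\Lambda$.
The \emph{tail $\sigma$-algebra} $\Tail$ consists of the events which, for every bounded $\Lambda$, depend only on $\omega_{\Lambda^c}$.

The canonical variable of a point process (short: PP) is $\xi$.
The law of the Poisson PP with intensity measure $am$ is $\Poi{a}$, and $\Poi{\Lambda,a}$ is its restriction to $\Lambda\times\RR_+$.

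\subsection{Gibbs point processes}

We describe a model by its \emph{Papangelou intensity} $\pi(X,\omega)=\lambda\exp(-H(X\mid\omega))$, where $\lambda$ is the activity and $H$ the local energy.
Thus $\pi$ is measurable, strictly positive, translation invariant and satisfies
\begin{equation}
\label{eq_cocycle}
 \pi(X,\omega)\,\pi(Y,\omega\cup X)=\pi(Y,\omega)\,\pi(X,\omega\cup Y)\,.
\end{equation}
For a finite configuration $\omega=\{X_1,\dots,X_n\}$, put
\[
 \pi(\omega,\gamma):=\prod_{k=1}^n\pi(X_k,\gamma\cup\{X_1,\dots,X_{k-1}\})\,.
\]
By~\eqref{eq_cocycle}, this does not depend on the enumeration.
The \emph{specification} on a bounded Borel set $\Lambda$ with boundary condition $\gamma$ is
\[
 \Gb{\Lambda,\gamma}(\D\omega):=\frac{\pi(\omega,\gamma_{\Lambda^c})}{Z(\Lambda,\gamma)}\,\Poi{\Lambda,1}(\D\omega)\,,
\]
where $Z(\Lambda,\gamma)$ is the normalising constant.
A PP is a \emph{Gibbs state} if, for every such $\Lambda$, the law of $\xi_\Lambda$ given $\xi_{\Lambda^c}$ is $\Gb{\Lambda,\xi}$.
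This is equivalent to the \emph{GNZ equation}~\cite{NZ}: for all measurable $f\ge0$,
\begin{equation}
\label{eq_gnz}
 \EE\sum_{X\in\xi}f(X,\xi\setminus X)=\EE\int f(X,\xi)\,\pi(X,\xi)\,m(\D X)\,.
\end{equation}

A Gibbs state is \emph{stationary} if it is invariant under all translations, and \emph{periodic} if it is invariant under a lattice of full rank.
A \emph{phase} is a stationary ergodic Gibbs state.
Its \emph{density} is the mean number of centres per unit volume.
By the ergodic decomposition~\cite{Georgii,Preston}, every stationary Gibbs state is a mixture of phases.

\subsection{Assumptions and stochastic domination}

The first assumption is the domination condition of~\cite{HH}, together with a finite mean energy for an isolated ball.
There is $\alpha<\infty$ such that
\begin{equation}
\label{eq_dom}
\tag{Dom}
 \pi\le\alpha\qquad\text{and}\qquad\int h\,\D Q<\infty\,,\quad\text{where }h(r):=\log\frac{\alpha}{\pi((0,r),\emptyset)}\,.
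\end{equation}
The second one is that the model is \emph{attractive}:
\begin{equation}
\label{eq_att}
\tag{Att}
 \pi(X,\omega)\le\pi(X,\omega')\qquad\text{whenever }\omega\subseteq\omega'\,.
\end{equation}
The third one is a weak form of locality.
For each $R>0$ there is a measurable, translation invariant function $\varepsilon_R(X,\omega)\in[0,\infty]$, increasing in $\omega$ and depending on $\omega$ only through $\omega_{U(x,R)^c}$, such that
\begin{equation}
\label{eq_ql}
\tag{QLoc}
\begin{gathered}
 \pi(X,\omega)\le e^{\varepsilon_R(X,\omega)}\,\pi(X,\omega_{U(x,R)})\,,\\
 e_R:=\iint 1\wedge\varepsilon_R((0,r),\omega)\,\Poi{\alpha}(\D\omega)\,Q(\D r)\xrightarrow[R\to\infty]{}0\,.
\end{gathered}
\end{equation}
It holds for every interaction of finite range.

Call $X$ and $Y$ \emph{adjacent} if $\pi(Y,X)>\pi(Y,\emptyset)$.
This relation is symmetric by~\eqref{eq_cocycle}.
The last assumption is \emph{irreducibility}: for every Borel set $A\subseteq S$,
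\begin{equation}
\label{eq_irr}
\tag{Irr}
 m(A)>0,\ m(A^c)>0\quad\Longrightarrow\quad m^{\otimes2}\{(X,Y)\in A\times A^c\text{ adjacent}\}>0\,.
\end{equation}

We write $\PP^1\preceq\PP^2$ if there is a coupling of $\PP^1$ and $\PP^2$ with $\xi^1\subseteq\xi^2$ almost surely.
A PP whose Papangelou intensity is at most $a$ is dominated by the Poisson PP of intensity $a$~\cite{GK}.
Under~\eqref{eq_dom}, this applies with $a=\alpha$ to the specification and to every Gibbs state.

The \emph{tail intensity} is
\[
 \rho(X,\omega):=\limsup_{n\to\infty}\int\pi(X,\omega'\cup\omega_{U(x,n)^c})\,\Gb{U(x,n),\omega}(\D\omega')\,.
\]
It is jointly measurable and translation invariant, and it does not change when $\omega$ is modified in a bounded region.
By the backward martingale theorem, for every Gibbs state and every $X$,
\begin{equation}
\label{eq_tail_intensity}
 \rho(X,\xi)=\lim_{n\to\infty}\EE[\pi(X,\xi)\mid\xi_{U(x,n)^c}]=\EE[\pi(X,\xi)\mid\Tail]\qquad\text{a.s.}
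\end{equation}
By~\eqref{eq_gnz}, the density of a stationary Gibbs state is $\int\EE\rho((0,r),\xi)\,Q(\D r)$.

\subsection{Relative entropy}
\label{sec_entropy}

Write $\Ent(\zeta\mid\nu)$ for the relative entropy of the law of $\zeta$ with respect to $\nu$.
It is non-negative and, for integrable $T(\zeta)$, it satisfies
\begin{equation}
\label{eq_entropy_inequality}
 \EE\,T(\zeta)\le\Ent(\zeta\mid\nu)+\log\int e^{T}\,\D\nu\,.
\end{equation}

A \emph{timed} PP on $\Lambda$ is a PP on $\Lambda\times\RR_+\times[0,1]$, the last coordinate being time.
Let $\nu_0$ be the law of the timed Poisson PP with intensity measure $m\otimes\D t$.
We use two standard facts about stochastic intensities~\cite{Bremaud},~\cite[Chapter~14]{DVJ}.
First, if $\zeta$ has a bounded stochastic intensity $a_t(X)$ in its own filtration, then its density with respect to $\nu_0$ is
\begin{equation}
\label{eq_likelihood}
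 \prod_{(X,t)\in\zeta}a_t(X)\;\exp\Bigl(-\iint(a_t(X)-1)\,m(\D X)\,\D t\Bigr)\,.
\end{equation}
Second, if $a_t(X)$ is the intensity in a larger filtration, then the intensity in the filtration of $\zeta$ is its conditional expectation given the past of $\zeta$.
Let $\varphi(a):=a\log a-a+1$.
These facts and Jensen's inequality give, for an intensity in any filtration,
\begin{equation}
\label{eq_entropy_intensity}
 \Ent(\zeta\mid\nu_0)\le\EE\iint\varphi(a_t(X))\,m(\D X)\,\D t\,,
\end{equation}
with equality if $a_t(X)$ is a function of the past of $\zeta$.

\section{Results and discussion}
\label{sec_results}

\subsection{Disagreements and phases}

Suppose that two Gibbs PPs have different intensities on some set.
Then every coupling has at least as many disagreements there, on average, as the intensities force.
Our first theorem says that attractive models need no further disagreements, up to a vanishing density.

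\begin{Thm}
\label{thm_coupling}
Assume~\eqref{eq_dom},~\eqref{eq_att} and~\eqref{eq_ql}.
Let $\PP^1$ and $\PP^2$ be stationary Gibbs states.
For every cube $\Lambda$ there is a coupling $(\xi^1,\xi^2,\xi^3)$ of $\PP^1$, $\PP^2$ and $\Poi{\Lambda,\alpha}$ with the following properties.
\begin{enumerate}
\item[(a)] The boundary conditions $\gamma^i:=\xi^i_{\Lambda^c}$, $i=1,2$, are independent.
Given both of them, $\xi^i_\Lambda$ has law $\Gb{\Lambda,\gamma^i}$.
\item[(b)] Almost surely, $\xi^1_\Lambda\cup\xi^2_\Lambda\subseteq\xi^3$.
\item[(c)] Put $\rho^i(X):=\rho(X,\gamma^i)$.
For every set $A\subseteq\Lambda\times\RR_+$ which depends measurably on $(\gamma^1,\gamma^2)$,
\begin{equation}
\label{eq_count}
 \EE\,\bigl|(\xi^1\setminus\xi^2)\cap A\bigr|=\EE\int_A(\rho^1-\rho^2)_+\,\D m+o(|\Lambda|)
\end{equation}
as $|\Lambda|\to\infty$, uniformly in $A$.
The same holds with $1$ and $2$ exchanged.
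\end{enumerate}
\end{Thm}

The main result follows from it.

\begin{Thm}
\label{thm_chain}
Assume~\eqref{eq_dom},~\eqref{eq_att},~\eqref{eq_ql} and~\eqref{eq_irr}.
In every dimension and at every activity, the following holds.
\begin{enumerate}
\item[(a)] If two phases $\PP^1$ and $\PP^2$ have densities $\varrho^1\le\varrho^2$, then $\PP^1\preceq\PP^2$.
In particular, there is at most one phase of each density.
\item[(b)] Every phase is trivial on $\Tail$.
Hence it is mixing, and extremal among all Gibbs states.
\item[(c)] Every periodic Gibbs state is stationary.
It is invariant under each isometry of $\RR^d$ which preserves $\pi$.
\end{enumerate}
\end{Thm}

In the plane, periodicity need not be assumed.
We ask for $R_0,L<\infty$ such that, for all $X=(x,r)$, $y\in\RR^d$ and $\omega$,
\begin{equation}
\label{eq_lip}
\tag{Lip}
 \pi(X,\omega)=\pi(X,\omega_{U(x,R_0)})\qquad\text{and}\qquad
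 \Bigl|\log\frac{\pi((y,r),\omega)}{\pi((x,r),\omega)}\Bigr|\le L\,|x-y|\,.
\end{equation}

\begin{Thm}
\label{thm_plane}
Let $d=2$ and assume~\eqref{eq_dom},~\eqref{eq_att},~\eqref{eq_irr} and~\eqref{eq_lip}.
Then every Gibbs state is a mixture of phases.
Thus the extremal Gibbs states are exactly the phases, they are totally ordered, and no Euclidean symmetry of the interaction is broken.
\end{Thm}

Theorem~\ref{thm_coupling} is proved in Section~\ref{sec_coupling}, and the other two theorems in Section~\ref{sec_phases}.

\subsection{Applications}

\subsubsection{Area-interaction model}

For $\lambda,\beta>0$, the area-interaction model~\cite{WR,BvL} is given by
\[
 \pi(X,\omega):=\lambda\exp\bigl(-\beta\,|B(X)\setminus B(\omega)|\bigr)\,.
\]
Suppose that $Q(\{0\})=0$ and $\int r^d\,Q(\D r)<\infty$.
Conditions~\eqref{eq_dom}, with $\alpha=\lambda$, and~\eqref{eq_att} are immediate.
For~\eqref{eq_ql}, take $\varepsilon_R(X,\omega):=\beta\,|B(X)\cap B(\omega_{U(x,R)^c})|$.
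Almost surely only finitely many Poisson balls meet $B(X)$, so $e_R\to0$.

Two balls are adjacent when their interiors meet.
Suppose that $\Ind_A(X)=\Ind_A(Y)$ for almost all adjacent pairs, and let $r_0>0$.
All balls with radii above $r_0$ and centres at distance less than $r_0$ are adjacent.
As $\RR^d$ is connected, $\Ind_A$ is almost everywhere constant on $\RR^d\times\,]r_0,\infty[$.
Letting $r_0$ tend to $0$ gives~\eqref{eq_irr}.
If the radii are bounded, then~\eqref{eq_lip} holds too.
So Theorem~\ref{thm_chain} applies for all $\lambda$ and $\beta$, and so does Theorem~\ref{thm_plane} for bounded radii.

\subsubsection{Widom--Rowlinson model with random radii}

Here the balls have two colours, with activities $\lambda_1,\lambda_2>0$ and radius measures $Q_1,Q_2$.
The Papangelou intensity of a ball of colour $i$ is $\lambda_i$ if it meets no ball of the other colour, and $0$ otherwise.

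\begin{Cor}
\label{cor_wr}
Let $Q_1$ and $Q_2$ have finite $d$-th moments, and let $Q_2\ne\delta_0$.
For all $\lambda_1$ and $\lambda_2$, any two phases of the Widom--Rowlinson model have a coupling in which one of them has more balls of colour $1$ and fewer balls of colour $2$ than the other.
Every periodic Gibbs state is invariant under all isometries of $\RR^d$.
If $d=2$ and the radii are bounded, then every Gibbs state is a mixture of phases.
\end{Cor}

\begin{proof}
Let $m_2:=\Leb\otimes Q_2$.
By the GNZ equation and Mecke's characterisation of the Poisson PP~\cite[Theorem~4.1]{LP}, given the configuration $\omega$ of colour $1$, colour $2$ is a Poisson PP with intensity measure $\lambda_2m_2$ restricted to the balls which miss $B(\omega)$.
So a Gibbs state is determined by its colour $1$ marginal, and domination between such marginals gives the coupling in the statement.
Integrating colour $2$ out of the GNZ equation shows that the marginal is a Gibbs state for $Q=Q_1$ and
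\[
 \pi(X,\omega):=\lambda_1\exp\bigl(-\lambda_2\,m_2\{Y\mid B(Y)\text{ meets }B(X)\text{ but not }B(\omega)\}\bigr)\,.
\]
This intensity satisfies~\eqref{eq_dom} and~\eqref{eq_att}.
Let $\varepsilon_R(X,\omega)$ be the $\lambda_2m_2$-measure of the balls which meet both $B(X)$ and $B(\omega_{U(x,R)^c})$.
Then~\eqref{eq_ql} follows by dominated convergence.
Choose $r_0>0$ with $Q_2(]r_0,\infty[)>0$.
Any two balls with centres at distance less than $r_0$ are adjacent, whence~\eqref{eq_irr}.
Bounded radii give~\eqref{eq_lip}.
Now apply Theorems~\ref{thm_chain} and~\ref{thm_plane}.
\end{proof}

\subsubsection{Continuum random cluster model}

The continuum random cluster model~\cite{CCK,DHcrcm} with $q=2$ has Papangelou intensity $\lambda\,2^{1-k(X,\omega)}$.
Here $k(X,\omega)$ counts the connected components of the intersection graph of $\omega$ which meet $B(X)$.
This model is not attractive.
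Uniqueness is proved in~\cite{HH} when the Poisson Boolean model of intensity $2\lambda$ is sub-critical.
The next statement holds at every activity.

\begin{Cor}
Let $Q\ne\delta_0$ have a finite $d$-th moment, and let $\lambda>0$ and $\vartheta\ge0$.
There is at most one stationary Gibbs state of this model in which, almost surely, there is at most one infinite component and its centres have density $\vartheta$.
In particular, at most one stationary Gibbs state does not percolate.
\end{Cor}

\begin{proof}
Take such a state.
Give colour $1$ to the infinite component, if there is one, and independent uniform colours to the finite components.
A colouring of $\omega\cup X$ which can arise in this way has $2^{k(X,\omega)-1}$ times the probability of its restriction to $\omega$.
This cancels the factor $2^{1-k(X,\omega)}$ in the GNZ equation.
So the coloured PP is a stationary Widom--Rowlinson state with $\lambda_1=\lambda_2=\lambda$ and $Q_1=Q_2=Q$.

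By the law of large numbers for the finite components, the density of colour $1$ exceeds that of colour $2$ by $\vartheta$, almost surely.
By Corollary~\ref{cor_wr}, at most one phase has this excess.
The coloured PP is therefore that phase, and the original state is obtained from it by forgetting the colours.
\end{proof}

\subsection{Discussion}

Some form of irreducibility is needed.
Let balls of two different radii form two area-interaction models which do not interact with each other, each at a point of coexistence.
The phase in which only the first is dense and the phase in which only the second is dense are not comparable.

Part (b) of Theorem~\ref{thm_chain} is classical for the largest and the smallest Gibbs state.
Its content is that it also covers the intermediate phases, for which no monotone construction from boundary conditions is at hand.
A crystal averaged over its translations would be ergodic with a non-trivial tail, so this part is what excludes positional order.
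The proof gives more than tail triviality: two independent boundary conditions drawn from one phase have fillings of $\Lambda$ which differ in $o(|\Lambda|)$ points on average.

Two questions remain.
The first is the size of the chain.
Our argument does not even exclude a continuum of phases, although one expects at most two for the Widom--Rowlinson model with a fixed radius.
The second concerns states without a full lattice of periods in dimension $d\ge3$, such as interface states, which our theorems do not cover.

\section{Proof of Theorem~\ref{thm_coupling}}
\label{sec_coupling}

Throughout this section $\Lambda$ is a cube, and integrals against $m$ run over $\Lambda\times\RR_+$ unless stated otherwise.

\subsection{The dependent thinning}
\label{sec_thinning}

Fix a configuration $\gamma$ outside $\Lambda$.
For $t\in[0,1]$ and a configuration $\omega$ in $\Lambda$, define
\[
 Z_t(\omega):=\int\pi(\omega\cup\omega',\gamma)\,\Poi{\Lambda,1-t}(\D\omega')
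 \qquad\text{and}\qquad
 \ell^\gamma_t(X,\omega):=\frac{Z_t(\omega\cup X)}{Z_t(\omega)}\,.
\]
Then
\begin{equation}
\label{eq_rate_average}
 \ell^\gamma_t(X,\omega)=\int\pi(X,\gamma\cup\omega\cup\omega')\,\mu_{t,\omega}(\D\omega')\,,
\end{equation}
where $\mu_{t,\omega}$ is the probability measure proportional to $\pi(\omega',\gamma\cup\omega)\,\Poi{\Lambda,1-t}(\D\omega')$.
In particular, $0<\ell^\gamma_t\le\alpha$.
Also, $\mu_{t,\omega}\preceq\Poi{\Lambda,\alpha(1-t)}$.

The \emph{noise} is a Poisson PP $\Pi$ on $(\Lambda\times\RR_+)\times[0,1]\times[0,\alpha]$ with intensity measure $m\otimes\D t\otimes\D u$.
Examine its points $(X,t,u)$ in the order of their times $t$.
Keep $(X,t)$ if $u\le\ell^\gamma_t(X,\omega)$, where $\omega$ is the set of balls kept before.

\begin{Lem}
\label{lem_thinning}
The kept balls have law $\Gb{\Lambda,\gamma}$.
Given them, their times are independent and uniform.
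Given what has been kept before time $t$, the balls kept afterwards have law $\mu_{t,\omega}$, where $\omega$ is the set of balls kept before $t$.
\end{Lem}

\begin{proof}
The kept points have stochastic intensity $\ell^\gamma_t$, so their density with respect to $\nu_0$ is given by~\eqref{eq_likelihood}.
Differentiating the Poisson integral in its intensity gives
\[
 \partial_tZ_t(\omega)=-\int\bigl(Z_t(\omega\cup X)-Z_t(\omega)\bigr)\,m(\D X)
 =-Z_t(\omega)\int\bigl(\ell^\gamma_t(X,\omega)-1\bigr)\,m(\D X)\,.
\]
Hence a time interval $[s,t]$ during which the kept configuration equals $\omega$ contributes $Z_t(\omega)/Z_s(\omega)$ to the exponential in~\eqref{eq_likelihood}.
The whole expression telescopes to $Z_1(\omega)/Z_0(\emptyset)=\pi(\omega,\gamma)/Z(\Lambda,\gamma)$, where $\omega$ is now the final configuration.
All three statements can be read off from this density.
\end{proof}

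We can now define the coupling.
Sample $\gamma^1$ and $\gamma^2$ from the restrictions of $\PP^1$ and $\PP^2$ to $\Lambda^c$, independently of each other and of $\Pi$.
Let $\zeta^i$ be the timed PP kept from $\Pi$ with boundary condition $\gamma^i$.
Let $\xi^i$ consist of $\gamma^i$ and the balls of $\zeta^i$, and let $\xi^3$ consist of the balls of $\Pi$.
Properties (a) and (b) of Theorem~\ref{thm_coupling} hold by Lemma~\ref{lem_thinning}.

Write $\zeta^i_{<t}$ for the part of $\zeta^i$ before time $t$.
We ignore the times when a timed configuration is an argument of $\pi$ or $\ell$.
Put $\ell^i_t(X):=\ell^{\gamma^i}_t(X,\zeta^i_{<t})$.
By~\eqref{eq_rate_average} and Lemma~\ref{lem_thinning},
\begin{equation}
\label{eq_rate_conditional}
 \ell^i_t(X)=\EE[\pi(X,\xi^i)\mid\gamma^i,\zeta^i_{<t}]\,.
\end{equation}
Both thinnings use the same noise.
Therefore, in the filtration generated by $\gamma^1$, $\gamma^2$ and $\Pi$, the processes $\zeta^1\cup\zeta^2$, $\zeta^1\cap\zeta^2$ and $\zeta^1\setminus\zeta^2$ have the intensities
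\begin{equation}
\label{eq_three_rates}
 \ell^1_t\vee\ell^2_t\,,\qquad\ell^1_t\wedge\ell^2_t\qquad\text{and}\qquad(\ell^1_t-\ell^2_t)_+\,.
\end{equation}

\subsection{The union is almost a Gibbs point process}

Let $\nu$ be the law $\Gb{\Lambda,\emptyset}$ equipped with independent uniform times.
We write $\Ent_\gamma$ and $\EE_\gamma$ for relative entropy and expectation conditionally on $(\gamma^1,\gamma^2)$.

\begin{Lem}
\label{lem_entropy}
We have $\EE\,\Ent_\gamma(\zeta^1\cup\zeta^2\mid\nu)=o(|\Lambda|)$.
\end{Lem}

\begin{proof}
Apply~\eqref{eq_entropy_intensity} to the union and the intersection, and its equality case to $\zeta^1$ and $\zeta^2$.
As $\varphi(a\vee b)+\varphi(a\wedge b)=\varphi(a)+\varphi(b)$, we get
\begin{equation}
\label{eq_submodular}
 \Ent_\gamma(\zeta^1\cup\zeta^2\mid\nu_0)+\Ent_\gamma(\zeta^1\cap\zeta^2\mid\nu_0)
 \le\Ent_\gamma(\zeta^1\mid\nu_0)+\Ent_\gamma(\zeta^2\mid\nu_0)\,.
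\end{equation}
For each of these four processes $\zeta$,
\[
 \Ent_\gamma(\zeta\mid\nu)=\Ent_\gamma(\zeta\mid\nu_0)-\EE_\gamma\log\pi(\zeta,\emptyset)+\log Z(\Lambda,\emptyset)\,,
\]
and all terms are finite by~\eqref{eq_dom} and~\eqref{eq_att}.
Moreover,~\eqref{eq_att} implies that
\[
 \frac{\pi(\zeta^1\cup\zeta^2,\emptyset)}{\pi(\zeta^2,\emptyset)}
 =\pi(\zeta^1\setminus\zeta^2,\zeta^2)
 \ge\pi(\zeta^1\setminus\zeta^2,\zeta^1\cap\zeta^2)
 =\frac{\pi(\zeta^1,\emptyset)}{\pi(\zeta^1\cap\zeta^2,\emptyset)}\,.
\]
So~\eqref{eq_submodular} also holds with $\nu$ in place of $\nu_0$.
Relative entropy being non-negative, it remains to show that $\EE\,\Ent_\gamma(\zeta^i\mid\nu)=o(|\Lambda|)$.

By~\eqref{eq_att}, $Z(\Lambda,\gamma^i)\ge Z(\Lambda,\emptyset)$.
Hence
\[
 \Ent_\gamma(\zeta^i\mid\nu)\le\EE_\gamma\log\frac{\pi(\zeta^i,\gamma^i)}{\pi(\zeta^i,\emptyset)}\,.
\]
The logarithm is a sum over $X=(x,r)\in\xi^i_\Lambda$ of terms $\log\bigl(\pi(X,\omega\cup\gamma^i)/\pi(X,\omega)\bigr)$ with $\omega\subseteq\xi^i_\Lambda$.
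Each term is at most $h(r)$.
If $U(x,R)\subseteq\Lambda$, then it is also at most $\varepsilon_R(X,\xi^i)$, by~\eqref{eq_ql} and~\eqref{eq_att}.
These bounds are increasing in $\xi^i$.
Domination by $\Poi{\alpha}$ and the Mecke equation give
\[
 \limsup_{|\Lambda|\to\infty}\frac{\EE\,\Ent_\gamma(\zeta^i\mid\nu)}{|\Lambda|}
 \le\alpha\iint h(r)\wedge\varepsilon_R((0,r),\omega)\,\Poi{\alpha}(\D\omega)\,Q(\D r)\,.
\]
The right-hand side tends to $0$ as $R\to\infty$, because $h$ is integrable and $\varepsilon_R\to0$ in measure.
\end{proof}

\subsection{Early times}

At early times the points already kept are typically far away from a given location.
They then carry little information beyond the tail.

\begin{Lem}
\label{lem_early}
As $\delta\to0$,
\[
 \kappa(\delta):=\max_{i=1,2}\ \limsup_{|\Lambda|\to\infty}\ \sup_{t\le\delta}\ \frac1{|\Lambda|}\int\EE\,\bigl|\ell^i_t(X)-\rho^i(X)\bigr|\,m(\D X)\longrightarrow0\,.
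\]
\end{Lem}

\begin{proof}
We drop the index $i$.
Fix $n$ and $X=(x,r)$ with $U:=U(x,n)\subseteq\Lambda$.
Let $\mathcal{O}$ be generated by $\gamma$ and by the points of $\zeta$ with centre outside $U$.
Let $\mathcal{G}$ be generated by $\mathcal{O}$ and $\zeta_{<t}$.
Let $E$ be the event that $\zeta_{<t}$ has no centre in $U$.
Given $\mathcal{O}$, the balls with centre in $U$ follow the specification on $U$ and have uniform times.
So the conditional probability of $E^c$ is at most $\alpha tv_n$.

On $E$, the variable $\EE[\pi(X,\xi)\mid\mathcal{G}]$ is the conditional expectation given $\mathcal{O}$ and $E$.
There it differs by at most $\alpha^2tv_n$ from $\EE[\pi(X,\xi)\mid\mathcal{O}]=\EE[\pi(X,\xi)\mid\xi_{U^c}]$.
On $E^c$ the difference is at most $\alpha$.
Since $\rho(X)$ is a function of $\gamma$, equation~\eqref{eq_rate_conditional} and Jensen's inequality yield
\begin{align*}
 \EE\,|\ell_t(X)-\rho(X)|
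 &\le\EE\,\bigl|\EE[\pi(X,\xi)\mid\mathcal{G}]-\rho(X)\bigr|\\
 &\le2\alpha^2tv_n+\EE\,\bigl|\EE[\pi(X,\xi)\mid\xi_{U^c}]-\rho(X)\bigr|\,.
\end{align*}
By stationarity, the last term does not depend on $x$.
By~\eqref{eq_tail_intensity}, its integral against $Q$ tends to $0$ as $n\to\infty$.
The centres $x$ with $U(x,n)\not\subseteq\Lambda$ fill a vanishing fraction of $\Lambda$.
Let $|\Lambda|\to\infty$, then $\delta\to0$ and then $n\to\infty$.
\end{proof}

\subsection{Counting the disagreements}

We now prove~\eqref{eq_count}.
Let $N(t)$ be the number of points of $\zeta^1\setminus\zeta^2$ in $A\times[0,t]$.
The left-hand side of~\eqref{eq_count} is $\EE N(1)$.
Fix $\delta\in\,]0,1[$ and put
\[
 \chi(t):=1-\delta^{-1}\Ind_{\{t\le\delta\}}
 \qquad\text{and}\qquad
 T(\zeta):=\sum_{(X,t)\in\zeta}\Ind_A(X)\,\chi(t)\,.
\]
The function $\chi$ has integral zero on $[0,1]$.
Also, $|\chi|\le1/\delta$ and $\int\chi^2\le1/\delta$.
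So, for $|a|\le\delta$, the number $M(a):=\int_0^1e^{a\chi(t)}\,\D t$ lies between $1$ and $1+a^2/\delta$.

Condition on $(\gamma^1,\gamma^2)$, which fixes $A$.
Under $\nu$, the times are independent and uniform and the balls are dominated by $\Poi{\Lambda,\alpha}$.
Therefore
\[
 \int e^{aT}\,\D\nu\le\int M(a)^{|\omega|}\,\Poi{\Lambda,\alpha}(\D\omega)\le\exp\bigl(\alpha|\Lambda|a^2/\delta\bigr)\,.
\]
Apply~\eqref{eq_entropy_inequality} to $aT$ and to $-aT$, with $0<a\le\delta$, and average over the boundary conditions:
\[
 \bigl|\EE\,T(\zeta^1\cup\zeta^2)\bigr|\le\frac1a\,\EE\,\Ent_\gamma(\zeta^1\cup\zeta^2\mid\nu)+\frac{\alpha a}{\delta}\,|\Lambda|\,.
\]
As $a$ is arbitrary, Lemma~\ref{lem_entropy} shows that the left-hand side is $o(|\Lambda|)$, uniformly in $A$.
By Lemma~\ref{lem_thinning}, $\EE\,T(\zeta^2)=0$.
Since $T(\zeta^1\cup\zeta^2)-T(\zeta^2)=N(1)-N(\delta)/\delta$, we obtain
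\[
 \EE N(1)=\frac1\delta\,\EE N(\delta)+o(|\Lambda|)\,.
\]
On the other hand,~\eqref{eq_three_rates} gives
\[
 \frac1\delta\,\EE N(\delta)=\frac1\delta\int_0^\delta\EE\int_A(\ell^1_t-\ell^2_t)_+\,\D m\,\D t\,.
\]
This differs from $\EE\int_A(\rho^1-\rho^2)_+\,\D m$ by at most $(2\kappa(\delta)+o(1))|\Lambda|$.
Letting $\delta\to0$ and using Lemma~\ref{lem_early} proves~\eqref{eq_count}.
The construction is symmetric in the indices $1$ and $2$, so Theorem~\ref{thm_coupling} is proved.
\qed

\section{Proofs of the structure theorems}
\label{sec_phases}

\subsection{A strong maximum principle}

\begin{Prop}
\label{prop_sign}
Assume~\eqref{eq_dom},~\eqref{eq_att},~\eqref{eq_ql} and~\eqref{eq_irr}.
Let $\PP^1$ and $\PP^2$ be stationary Gibbs states.
For $\PP^1\otimes\PP^2$-almost every $(\omega^1,\omega^2)$, either the set $\{X\mid\rho(X,\omega^1)>\rho(X,\omega^2)\}$ or its complement is $m$-null.
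\end{Prop}

\begin{proof}
In the coupling of Section~\ref{sec_thinning}, the pair $(\rho^1,\rho^2)$ has the same law as the pair of tail intensities under $\PP^1\otimes\PP^2$, whatever $\Lambda$ is.
This law is stationary.
Given $c,R_1>0$, call a pair of balls $X$ and $Y$, with centres $x$ and $y$, \emph{crossing} if $|x-y|<R_1$ and
\[
 \rho^1(X)\ge\rho^2(X)+c\,,\qquad
 \rho^1(Y)\le\rho^2(Y)\,,\qquad
 \pi(Y,X)\ge\pi(Y,\emptyset)+c\,.
\]
Suppose that the proposition fails.
By~\eqref{eq_irr} and stationarity, there are $c$ and $R_1$ such that
\[
 p:=\EE\int_{\RR_+}\int_S\Ind_{\{(X,(0,r))\text{ is crossing}\}}\,m(\D X)\,Q(\D r)>0\,.
\]
Let $A:=\{Y\in\Lambda\times\RR_+\mid\rho^1(Y)\le\rho^2(Y)\}$.
By~\eqref{eq_count}, $\EE\,|(\xi^1\setminus\xi^2)\cap A|=o(|\Lambda|)$.
We contradict this by showing that an early disagreement at $X$ causes a late one at $Y$.

\emph{The late disagreement.}
Let $R>R_1$, to be chosen below.
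Choose $\delta'\in\,]0,1/2[$ with $\alpha^2\delta'v_R\le c/4$.
Fix $t\in[1-\delta',1]$ and a ball $Y$ whose centre $y$ satisfies $U:=U(y,R)\subseteq\Lambda$.
Let $\xi^3_{<t}$ be the set of balls of the noise before time $t$, and put
\[
 W:=\int1\wedge\varepsilon_R\bigl(Y,\gamma^2\cup\xi^3_{<t}\cup\omega'\bigr)\,\Poi{\Lambda,\alpha(1-t)}(\D\omega')\,.
\]
This variable depends only on $\gamma^2$ and on the noise with centres outside $U$.
By Poisson domination, the integral of $\EE W$ over the radius of $Y$ is at most $e_R$.

Let $G(Y,t)$ be the following event.
We have $W\le c/(4\alpha)$, and the noise has exactly one point $(X,s,u)$ with centre in $U$ and time before $t$.
For this point, $(X,Y)$ is crossing and $\ell^2_s(X)<u\le\ell^1_s(X)$.

On $G(Y,t)$ we have $Y\in A$.
The first thinning has kept $X$, so $\ell^1_t(Y)\ge\pi(Y,X)$ by~\eqref{eq_rate_average} and~\eqref{eq_att}.
The second thinning has kept no centre in $U$.
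For a configuration $\omega$ without centres in $U$,~\eqref{eq_ql} gives $\pi(Y,\omega)\le\pi(Y,\emptyset)+\alpha(1\wedge\varepsilon_R(Y,\omega))$.
Replace the measure in~\eqref{eq_rate_average} by the dominating measure $\Poi{\Lambda,\alpha(1-t)}$, which puts a centre in $U$ with probability at most $\alpha\delta'v_R$.
This gives
\[
 \ell^2_t(Y)\le\pi(Y,\emptyset)+\alpha^2\delta'v_R+\alpha W\le\pi(Y,\emptyset)+c/2\,.
\]
Hence $\ell^1_t(Y)-\ell^2_t(Y)\ge c/2$ on $G(Y,t)$.
Let $S_R$ be the set of balls $Y$ with $U(y,R)\subseteq\Lambda$.
By~\eqref{eq_three_rates},
\begin{equation}
\label{eq_late}
 \EE\,\bigl|(\xi^1\setminus\xi^2)\cap A\bigr|\ge\frac c2\int_{1-\delta'}^1\int_{S_R}\mathbb{P}(G(Y,t))\,m(\D Y)\,\D t\,.
\end{equation}

\emph{The early disagreement.}
Let $V_s$ be the event that the noise has no centre in $U$ before time $s$, and let $\delta\in\,]0,1/2[$.
We compute $\mathbb{P}(G(Y,t))$ by the Mecke equation and keep only the times $s\le\delta$.
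This gives
\[
 \mathbb{P}(G(Y,t))\ge\int_0^\delta\!\!\int\EE\Bigl[(\ell^1_s(X)-\ell^2_s(X))_+\,
 \Ind_{\{(X,Y)\text{ is crossing}\}}\,\Ind_{\{W\le c/(4\alpha)\}}\,\Ind_{V_t}\Bigr]\,m(\D X)\,\D s\,.
\]
The noise with centres in $U$ and times in $[s,t[$ is independent of the first three factors and of $V_s$, jointly.
It is empty with probability at least $e^{-\alpha v_R}$.
So the expectation is at least $e^{-\alpha v_R}$ times
\[
 c\,\Bigl(\mathbb{P}\bigl((X,Y)\text{ is crossing}\bigr)-\frac{4\alpha}{c}\,\EE W-\alpha\delta v_R\Bigr)
 -\sum_{i=1}^2\EE\,\bigl|\ell^i_s(X)-\rho^i(X)\bigr|\,.
\]
Integrate this over $s\le\delta$, over $Y\in S_R$ and over $X$ with $|x-y|<R_1$.
Uniformly in $t$,
\[
 \frac1{|\Lambda|}\int_{S_R}\mathbb{P}(G(Y,t))\,m(\D Y)
 \ge\delta e^{-\alpha v_R}\Bigl(cp-v_{R_1}\bigl(4\alpha e_R+c\,\alpha\delta v_R+2\kappa(\delta)\bigr)\Bigr)-o(1)\,.
\]
Choose first $R$ large and then $\delta$ small, so that the outer bracket is at least $cp/2$.
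This is possible by~\eqref{eq_ql} and Lemma~\ref{lem_early}.
The right-hand side of~\eqref{eq_late} is then at least a positive multiple of $|\Lambda|$ for all large $\Lambda$, which is the contradiction we sought.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_chain}}

\emph{Part (a).}
Under $\PP^1\otimes\PP^2$, consider the bounded stationary field
\[
 x\mapsto\int\bigl(\rho((x,r),\omega^1)-\rho((x,r),\omega^2)\bigr)\,Q(\D r)\,.
\]
By the ergodic theorem, applied to each phase separately, its spatial average equals $\varrho^1-\varrho^2\le0$ almost surely.
Let $I$ be the event that $\rho(X,\omega^1)>\rho(X,\omega^2)$ for almost every $X$.
This event is translation invariant.
So the integral of the field over $I$ equals the integral of its spatial average over $I$.
The field is strictly positive almost everywhere on $I$, whence $I$ is a null event.
By Proposition~\ref{prop_sign}, almost surely $\rho^1\le\rho^2$ almost everywhere.
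With $A=\Lambda\times\RR_+$, equation~\eqref{eq_count} becomes
\begin{equation}
\label{eq_one_sided}
 \EE\,|\xi^1_\Lambda\setminus\xi^2_\Lambda|=o(|\Lambda|)\,.
\end{equation}

Translate $(\xi^1,\xi^2)$ so that a uniformly chosen point of $\Lambda$ becomes the origin.
This gives another coupling of $\PP^1$ and $\PP^2$.
By~\eqref{eq_one_sided}, for each $n$ the inclusion $\xi^1_{U(0,n)}\subseteq\xi^2$ has probability tending to one.
These couplings are tight in the vague topology, because their marginals are fixed, and the inclusion is a closed condition.
Any limit point is a coupling with $\xi^1\subseteq\xi^2$.
Thus $\PP^1\preceq\PP^2$.
If the densities are equal, then domination holds in both directions and $\PP^1=\PP^2$.

\emph{Part (b).}
Take $\PP^1=\PP^2=\PP$.
Then~\eqref{eq_one_sided} holds in both directions, so $\xi^1_\Lambda$ and $\xi^2_\Lambda$ differ in $o(|\Lambda|)$ points on average.
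Let $F$ be bounded and local, and let $g:=\EE_\PP[F\mid\Tail]$.
For each $x$, the variables $g(\theta_{-x}\xi^1)$ and $g(\theta_{-x}\xi^2)$ are functions of $\gamma^1$ and $\gamma^2$ respectively.
They are therefore independent copies of $g$.
By Theorem~\ref{thm_coupling}(a), they are the conditional expectations of $F(\theta_{-x}\xi^1)$ and $F(\theta_{-x}\xi^2)$ given both tails.
Jensen's inequality gives
\[
 \iint|g(\omega^1)-g(\omega^2)|\,\PP(\D\omega^1)\,\PP(\D\omega^2)
 \le\frac1{|\Lambda|}\int_\Lambda\EE\,\bigl|F(\theta_{-x}\xi^1)-F(\theta_{-x}\xi^2)\bigr|\,\D x\,.
\]
The integrand on the right vanishes unless $x$ is within a fixed distance of a disagreement or of the boundary of $\Lambda$.
So the right-hand side tends to $0$, and $g$ is almost surely constant.
Hence $\Tail$ is independent of all local functions, and thus of itself.

\emph{Part (c).}
Let $\PP$ be a periodic Gibbs state, and let $\PP_x$ be its translate by $x$.
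The average $\overline{\PP}$ of $\PP_x$ over a fundamental cell is a stationary Gibbs state, and so a mixture of phases.
Consider the functions
\begin{equation}
\label{eq_test}
 F(\omega):=\exp\Bigl(-\sum_{X\in\omega}f(X)\Bigr)\,,\qquad f\ge0\text{ smooth and compactly supported on }S\,.
\end{equation}
Their expectations determine the law of a PP.
For bounded local $G$, let $G_\infty(\omega)$ be the upper limit of $\int G\,\D\Gb{U(0,n),\omega}$ as $n\to\infty$.
Under every Gibbs state, $G_\infty$ is a version of $\EE[G\mid\Tail]$.

Fix $F$ as in~\eqref{eq_test} and $y\in\RR^d$.
By part (b), $F_\infty=(F\circ\theta_y)_\infty$ almost surely under each phase.
The same is then true under $\overline{\PP}$, and hence under $\PP_x$ for almost every $x$.
Taking expectations gives $\int F\,\D\PP_x=\int F\,\D\PP_{x+y}$ for almost every $x$.
Both sides are continuous in $x$, so the equality holds at $x=0$.
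Thus $\PP$ is stationary.

Finally, an isometry which preserves $\pi$ maps a phase to a phase of the same density.
By part (a), it fixes every phase, and so every mixture of phases.
\qed

\subsection{Proof of Theorem~\ref{thm_plane}}

Condition~\eqref{eq_lip} implies~\eqref{eq_ql}.
In view of Theorem~\ref{thm_chain}, it suffices to prove that every Gibbs state $\PP$ is stationary.
This step does not use~\eqref{eq_att}.

Fix a unit vector $e$.
Let $\partial_X$ be the derivative with respect to the centre of $X$ in the direction $e$, and put $D_XG(\omega):=G(\omega\cup X)-G(\omega)$.
Let $w(X,\omega):=\partial_X\log\pi(X,\omega)$ where this derivative exists, and $w(X,\omega):=0$ elsewhere.
Then $|w|\le L$.
For a bounded function $\eta$ on $\RR^2$ with compact support, define
\[
 \Sigma_\eta:=\sum_{X\in\xi}\eta(x)\,w(X,\xi\setminus X)-\int_S\eta(x)\,w(X,\xi)\,\pi(X,\xi)\,m(\D X)\,.
\]
Let $G$ be local and grow at most linearly in the number of points.
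By~\eqref{eq_gnz},
\begin{equation}
\label{eq_parts}
 \EE[G\,\Sigma_\eta]=\EE\int_S\eta(x)\,w(X,\xi)\,D_XG(\xi)\,\pi(X,\xi)\,m(\D X)\,.
\end{equation}

We claim that $D_Y\Sigma_\eta=0$, for almost every $(Y,\xi)$ such that $\eta$ is constant on $U(y,2R_0)$.
By~\eqref{eq_cocycle}, for $X\in\xi$,
\[
 w(X,\xi\cup Y\setminus X)-w(X,\xi\setminus X)=\partial_X\log\pi(Y,\xi)\,.
\]
Hence, almost everywhere,
\begin{multline*}
 D_Y\Sigma_\eta=\eta(y)\,\partial_Y\log\pi(Y,\xi)+\sum_{X\in\xi}\eta(x)\,\partial_X\log\pi(Y,\xi)\\
 -\int_S\eta(x)\,\partial_X\bigl(\pi(X,\xi\cup Y)-\pi(X,\xi)\bigr)\,m(\D X)\,.
\end{multline*}
Only centres $x$ within distance $R_0$ of $y$ contribute, so $\eta$ can be factored out.
The integral vanishes, being the integral of a derivative of a compactly supported Lipschitz function.
For fixed radii, $\log\pi(Y,\xi)$ is jointly Lipschitz in the finitely many relevant centres, by~\eqref{eq_lip} and~\eqref{eq_cocycle}.
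These centres have an absolutely continuous law.
By Rademacher's theorem the function is almost surely differentiable at them, and by translation invariance its derivatives in the direction $e$ sum to zero.
This proves the claim.

Let $\eta_k$ be the indicator of $k+[0,1[^2$, for $k\in\ZZ^2$, and put $b_{kl}:=\EE[\Sigma_{\eta_k}\Sigma_{\eta_l}]$.
The matrix $(b_{kl})$ is symmetric.
By Poisson domination, its entries are bounded by a constant $C$.
By~\eqref{eq_parts} and the claim, $b_{kl}=0$ when $|k-l|>R_2:=2R_0+2$, and $\sum_lb_{kl}=0$ for each $k$.
For a finite sum $\eta=\sum_ka_k\eta_k$, it follows that
\[
 \EE\,\Sigma_\eta^2=-\frac12\sum_{k,l}b_{kl}(a_k-a_l)^2\le C\sum_{|k-l|\le R_2}(a_k-a_l)^2\,.
\]
Take $a_k=1$ for $|k|\le n$, $a_k=2-\log|k|/\log n$ for $n\le|k|\le n^2$, and $a_k=0$ beyond.
In the plane, the right-hand side is then $O(1/\log n)$.

Let $F$ be as in~\eqref{eq_test}, and let $n$ be so large that $\eta=1$ on the projection of the support of $f$.
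Use~\eqref{eq_gnz}, integrate by parts in $x$, and then use~\eqref{eq_parts}:
\[
 \frac{\D}{\D s}\Big|_{s=0}\EE\,F(\theta_{se}\xi)
 =\EE\int_S\partial_X\bigl(D_XF(\xi)\bigr)\,\pi(X,\xi)\,m(\D X)
 =-\EE[F\,\Sigma_\eta]\,.
\]
The right-hand side tends to $0$ as $n\to\infty$, so the derivative vanishes.
The same argument applies to every translate of $\PP$.
Hence $s\mapsto\EE\,F(\theta_{se}\xi)$ is constant, for all $F$ and $e$, and $\PP$ is stationary.
\qed

\end{document}
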